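# Optimal distributed saddle-point subgradient methods over unknown time-varying digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonsmooth convex-concave min-max problems in which $N$ agents must agree on part of the variables. Mateos-Núñez and Cortés bounded the evaluation error of a subgradient dynamics by a network-dependent multiple of $1/\sqrt t$, assuming weight-balanced digraphs and bounded trajectories. We give an algorithm that needs neither assumption. Its evaluation error and duality gap after $t$ steps are $O(1/\sqrt t+\tau/t+\theta^2/t^2)$, where $\tau$ and $\theta=O(\tau\log N)$ are the spectral and uniform mixing times. The hidden constant does not depend on the network. The agents know neither the mixing times, nor $N$, nor the horizon, nor any bound on the problem data. A lower bound shows that the rate is optimal. For optimization with coupled convex constraints, the same rate holds for the cost error and the constraint violation, with no bound on the multipliers.

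## I. Introduction

Networked optimization problems often take a min-max form in which some primal and dual variables are copied across agents and the copies must coincide. Local subgradient steps and averaging with neighbors are the cheapest tools for such problems. Our aim is to find the best convergence rate attainable with one subgradient and one message exchange per step, when the agents do not know how well their network is connected.

### Literature review

Building on the centralized analysis in [2], Mateos-Núñez and Cortés [1, Theorem IV.6] prove that subgradient descent-ascent with Laplacian averaging has evaluation error $O(C_u/\sqrt t)$. Their digraphs are weight-balanced and $B$-jointly connected, and $C_u$ is of order $N^2B/\tilde\delta$, where $\tilde\delta$ bounds the positive averaging weights from below. They assume that the estimates and subgradients stay bounded. They leave intrinsic boundedness, cost error bounds, and better rates as open directions.

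On fixed undirected graphs, optimal methods are known for nonsmooth minimization [3], [4] and for saddle-point problems [5]. The closest works to ours concern time-varying networks with condition number $\chi$. Kovalev et al. [6] reach accuracy $\epsilon$ with the optimal $O(\epsilon^{-2})$ subgradient evaluations and $O(\chi/\epsilon)$ communication rounds. Their algorithm uses balanced gossip matrices, a global Lipschitz bound, and parameters tuned to the network. Divilkovskiy and Gasnikov [7] extend it to stochastic monotone operators, and hence to saddle-point problems.

Unbalanced digraphs are usually handled by push-sum averaging [8]. Subgradient-push [9] has error $O(\log t/\sqrt t)$ with a network-dependent constant. The methods in [10], [11] need $O(\epsilon^{-1}\log\epsilon^{-1})$ rounds and rely on smoothness or on local minimizations. A method that needs no network constants is given in [12] for composite problems with a smooth part.

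Our design borrows the following ideas:

- Douglas–Rachford splitting [13], with the proximal step replaced by subgradient steps as in [3], [4];
- higher-order dynamic average consensus [14], analyzed by a small-gain argument in the spirit of [15];
- regularization toward the initial point, see e.g. [16];
- accuracy certificates [17] and stopping tests based on max-consensus, see e.g. [11].

### Statement of contributions

We treat the general problem of [1] and strengthen its main theorem in three ways. First, the rate $C_u/\sqrt t$ becomes $1/\sqrt t+\tau/t+\theta^2/t^2$, where $\tau=O(C_u)$ in the setting of [1]. The bound covers the duality gap, and the agents' estimates agree exactly. Second, weight balance is not required. Third, boundedness of the estimates becomes a conclusion, and subgradients need only be bounded on bounded sets.

Relative to [6], [7], we attain the optimal order without balance, without a global Lipschitz bound, and without knowledge of the network or the horizon. Two ingredients make this possible. One is a tracking scheme whose errors are absorbed by the dissipation of the splitting, so that $O(\tau)$ rounds per outer iteration suffice at every accuracy. The other is a distributed certificate that is valid on every network, which lets the agents search for the right parameters at the cost of a constant factor.

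We also give a matching lower bound, adapted from known constructions [18], [19]. Section VII lists what remains open.

## II. Preliminaries

### A. Notational conventions

We write $|\cdot|$ for the Euclidean norm. For stacked vectors $x=(x^1,\dots,x^N)$ we use
$$\langle x,u\rangle=\frac1N\sum_{i=1}^N (x^i)^\top u^i,\qquad \|x\|^2=\langle x,x\rangle .$$
The projection onto a closed convex set $S$ is $\mathcal P_S$. We let $J=\frac1N\mathbf 1\mathbf 1^\top$, and $C$ denotes absolute constants.

### B. Graph theory

Communication at step $t\ge1$ is described by a column-stochastic matrix $W_t$ with positive diagonal. Agent $i$ hears agent $j$ when $(W_t)_{ij}>0$. For example, each agent may split its message equally among itself and its listeners. On weight-balanced digraphs one may take the Laplacian averaging matrix $W_t=I-\sigma\mathsf L_t$ of [1], which is doubly stochastic. The sequence is *$B$-jointly connected* if the union of the digraphs at steps $kB,\dots,(k+1)B-1$ is strongly connected for every $k\ge1$.

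The agents maintain the push-sum weights $\pi_1=\mathbf 1$, $\pi_{t+1}=W_t\pi_t$. These are positive and sum to $N$. For $t>s$, let
$$Q(t,s)=\operatorname{diag}(\pi_t)^{-1}W_{t-1}\cdots W_s .$$
The *spectral mixing time* $\tau$ and the *uniform mixing time* $\theta$ are the least positive integers such that, for all integers $j\ge1$,
$$\begin{aligned}
t-s\ge j\tau&\ \Longrightarrow\ \|Q(t,s)-J\|_{\rm op}\le2^{-j},\\
t-s\ge j\theta&\ \Longrightarrow\ \max_{i,l}|NQ(t,s)_{il}-1|\le2^{-j}.
\end{aligned}\tag{1}$$
In the balanced case, $\pi_t=\mathbf 1$ and $\tau$ is the time needed to halve the disagreement. In particular, $\tau=O(\chi)$ under the contraction condition of [6]. The next result is proved in the Appendix.

**Lemma II.1 (Size of the mixing times).** One has $\tau\le\theta\le\tau(1+\lceil\log_2N\rceil)$. If the sequence is $B$-jointly connected and its positive entries are at least $\tilde\delta>0$, then both times are finite. If, in addition, the $W_t$ are doubly stochastic, then $\tau\le5N^2B/\tilde\delta$.

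### C. Saddle points under agreement constraints

Let $\mathcal W,\mathcal D,\mathcal M,\mathcal Z$ be closed convex sets and $S=\mathcal W\times\mathcal D^N\times\mathcal M\times\mathcal Z^N$. Let $\phi:S\to\mathbb R$ be convex in $x^-=(w,D)$ and concave in $x^+=(\mu,z)$. The problem posed in [1] is
$$\min_{\substack{w\in\mathcal W,\ D\in\mathcal D^N\\ D^1=\dots=D^N}}\ \ \max_{\substack{\mu\in\mathcal M,\ z\in\mathcal Z^N\\ z^1=\dots=z^N}}\ \phi(w,D,\mu,z).\tag{2}$$

Agent $i$ holds $x^i=(x^i_{\rm loc},x^i_{\rm sh})$. The shared part is $x^i_{\rm sh}=(D^i,z^i)$. The local parts divide $(w,\mu)$ among the agents so that $S$ is a product over agents. This is always possible, since one agent may hold all of $(w,\mu)$.

Let $V$ be the subspace where the shared parts agree, $M$ the orthogonal projector onto $V$, and $P=I-M$. Put $S_0=S\cap V$. By convexity, $M$ maps $S$ into $S_0$. We translate so that the initial point is $0\in S_0$.

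Define
$$G(x,u)=\tfrac1N\big(\phi(x^-,u^+)-\phi(u^-,x^+)\big),$$
which is convex in $x$. At $x\in S$, the oracle returns $g(x)$, formed by a subgradient of $\phi$ in $x^-$ and a subgradient of $-\phi$ in $x^+$. Thus
$$G(x,u)\le\langle g(x),x-u\rangle\qquad\text{for all }u\in S.\tag{3}$$
Agent $i$ sees only its own block of $g(x)$. As in [1], separability of $\phi$ makes this block locally computable but plays no role in the analysis.

**Assumption II.2 (Problem data).** Problem (2) has a saddle point $x^*\in S_0$, that is, $G(x,x^*)\ge0$ for all $x\in S_0$. There is a finite nondecreasing function $H(\cdot)$ such that
$$\|g(x)\|\le H(\varrho),\qquad |G(x,u)-G(x',u)|\le H(\varrho)\|x-x'\|$$
for all $x,x',u\in S$ of norm at most $\varrho$.

No growth condition is placed on $H(\cdot)$. Such a function exists whenever $\phi$ and its subgradients come from a finite convex-concave function on a product of open convex sets containing $S$ [21, Theorem 35.1]. It also exists for the Lagrangians of Section V.

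Fix any $R\ge\|x^*\|$. The following constants appear only in the analysis:
$$Y=H(R+1),\qquad \Omega=\sqrt{1+R^2+Y^2},\qquad H=H(4\Omega),\qquad L=H+\Omega .$$

**Lemma II.3 (Multiplier for the agreement constraint).** There is $y^*\in V^\perp$ with $\|y^*\|\le Y$ such that
$$G(x,x^*)+\langle y^*,x\rangle\ge0\qquad\text{for all }x\in S.\tag{4}$$

The proof is in the Appendix. Since $S$ may be unbounded, we measure accuracy by the restricted duality gap
$$\operatorname{Gap}(\xi)=\sup\{G(\xi,u):u\in S_0,\ \|u\|\le4\Omega\}.$$
It controls the evaluation error studied in [1]. Indeed, let $\xi\in S_0$ with $\|\xi\|\le3\Omega$. The points $u=(x^{*-},\xi^+)$ and $u=(\xi^-,x^{*+})$ are admissible in the supremum. Together with $\phi(x^{*-},\xi^+)\le\phi(x^*)\le\phi(\xi^-,x^{*+})$, they give
$$\tfrac1N|\phi(\xi)-\phi(x^*)|\le\operatorname{Gap}(\xi).\tag{5}$$

## III. Distributed algorithms for unknown networks

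We begin by explaining why a new dynamics is needed.

**Remark III.1 (Divergence without the boundedness hypothesis).** Apply the dynamics of [1] to $\phi(w,\mu)=w\mu$ on $\mathbb R^2$, from a nonzero initial point. With $\lambda_t=w_t+\mathrm i\mu_t$, it reads $\lambda_{t+1}=(1+\mathrm i2^{-m/2})\lambda_t$ for $2^m\le t<2^{m+1}$. These steps multiply $|\lambda_t|^2$ by $(1+2^{-m})^{2^m}$, which is at least $2$ and tends to $e$. Hence $2^{-m/2}|\lambda_{2^m}|\to\infty$, and
$$2^{-m}\Big|\sum_{t=2^m}^{2^{m+1}-1}\lambda_t\Big|=2^{-m/2}|\lambda_{2^{m+1}}-\lambda_{2^m}|\to\infty .$$
Even the running averages are therefore unbounded. •

### A. Saddle-point dynamics with second-order tracking

The procedure $\mathrm{RUN}(n,K)$ has $n$ phases of $2K$ steps each. It uses two auxiliary stacked vectors $a$ and $b$. At every step their shared parts are multiplied by $W_t$, while their local parts are left alone. Initially $x_{1,1}=p_1=v_0=a=b=0$. Phase $k$ is as follows.

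**(a)** For $s=1,\dots,K$, compute
$$h_{k,s}=g(x_{k,s})+\tfrac1n x_{k,s}+x_{k,s}-p_k,\qquad x_{k,s+1}=\mathcal P_S\big(x_{k,s}-\tfrac1Kh_{k,s}\big).\tag{6}$$
Set $x_{k+1,1}=x_{k,K+1}$, $\ \bar x_k=\frac1K\sum_{s=1}^Kx_{k,s}$, and $v_k=2\bar x_k-p_k$.

**(b)** Update $a\leftarrow a+v_k-v_{k-1}$ and then $b\leftarrow b+a$. Let $K$ further steps of mixing elapse.

**(c)** Let $\hat b_k$ be the vector $b$ with each shared part divided by the agent's current weight $\pi^i_t$. Set
$$p_{k+1}=\hat b_k-\sum_{j=1}^k\bar x_j .$$

The run returns $\hat x=\frac1n\sum_{k=1}^n\bar x_k$.

The vector $\hat b_k$ estimates $\sum_{j\le k}Mv_j$. If the estimate were exact, (c) would be the Douglas–Rachford update $p_{k+1}=p_k+Mv_k-\bar x_k$. We track the cumulative sum so that averaging errors do not accumulate, and we feed in increments so that these errors shrink as $v_k$ settles.

During the run, agent $i$ also accumulates
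$$E^i=\sum_{k=1}^n\Big(\frac1{2K^2}\sum_{s=1}^K|h^i_{k,s}|^2+(p^i_k-\bar x^i_k)^\top\bar x^i_k\Big),\qquad F^i=\sum_{k=1}^n(p_k^i-\bar x_k^i).$$
With $E=\frac1N\sum_iE^i$, the *certificate* of a candidate $\zeta\in S_0$ is
$$\mathcal C(\zeta)=E+\tfrac14\|MF\|^2+\tfrac{n^2}4\|\hat x-\zeta\|^2 .\tag{7}$$
It is a convex function of network averages. Namely, put
$$c^i=E^i+\tfrac14|F^i_{\rm loc}|^2+\tfrac{n^2}4|\hat x^i-\zeta^i|^2,\qquad \Psi(c,f)=c+\tfrac14|f|^2 .$$
Then
$$\mathcal C(\zeta)=\Psi\Big(\frac1N\sum_i(c^i,F^i_{\rm sh})\Big).\tag{8}$$

### B. Distributed selection of the parameters

We use three routines, each lasting $T$ steps.

- **Average.** The inputs are multiplied by $W_t$ at each step and divided by the weights $\pi^i_t$ at the end. If the routine starts at step $s$, it applies $Q(s+T,s)$.
- **Maximum.** At each step, every agent keeps the lexicographically largest of its own vector and those it hears.
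- **Unanimity test.** Every agent transmits a fixed label and an alarm bit, which starts off unless stated otherwise. An agent turns its alarm on if it hears an alarm or a label different from its own.

For every $T$, the mean of the inputs of Average is a convex combination of its outputs, with weights $\pi^i_t/N$. Also for every $T$, a test that starts with equal labels and no alarm ends with no alarm.

When $T\ge\theta$, more is true. By (1) and the inequality $2^{-\lfloor r\rfloor}\le3/r^2$, every output of Average satisfies
$$\Big|\text{output}^i-\frac1N\sum_j\text{input}^j\Big|\le\frac{3\theta^2}{T^2}\cdot\frac1N\sum_j|\text{input}^j|.\tag{9}$$
Moreover, $Q(s+T,s)$ has positive entries, so every agent reaches every other along a time-respecting path. Hence Maximum returns the same vector to all agents, and a test that starts with unequal labels or with some alarm ends with all alarms on.

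**Algorithm 1.** Agent $i$ stores an estimate $\xi^i$ and a *record*, consisting of an epoch number, a *level*, and $\xi^i_{\rm sh}$. It starts in the default state, with $\xi^i=0$ and record $(0,1,0)$. In epoch $m=2,3,\dots$, with $T=2^m$, it does the following.

1. Run the unanimity test on the records. If alarmed, return to the default state.
2. Set $n=\min\{4\cdot\text{level},\,T\}$ and execute $\mathrm{RUN}(n,T/n)$.
3. Apply Average to $\hat x^i_{\rm sh}$, project the result onto $\mathcal D\times\mathcal Z$, and apply Maximum. Call the outcome $\zeta^i_{\rm sh}$, and set $\zeta^i_{\rm loc}=\hat x^i_{\rm loc}$.
4. Apply Average to $(c^i,F^i_{\rm sh})$. The agent *passes* if $\Psi\le1$ at its output.
5. Run the unanimity test on the labels $(m,n,\zeta^i_{\rm sh})$, starting with the alarm on if the agent did not pass. If not alarmed at the end, set $\xi^i=\zeta^i$ and adopt the label as the new record.

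An epoch lasts $7T$ steps. In early epochs the agents may use different values of $n$. Each then follows its own schedule within the $2T$ steps of stage 2, and the analysis uses nothing about such runs.

## IV. Convergence analysis

Section IV-A bounds the error of one run with suitable parameters. Section IV-B shows that a small certificate implies a small gap for any parameters, and that suitable parameters lead to acceptance. Section IV-C combines these facts. Assumption II.2 is in force throughout. In Sections IV-A and IV-B, all agents use the same $n$ and $K$.

### A. Error of a single run

Write $\omega_k=\frac1{2K^2}\sum_{s=1}^K\|h_{k,s}\|^2$.

**Lemma IV.1 (Effect of the subgradient steps).** On any network, for $u\in S$ and $0\le m\le n$,
$$\sum_{k=1}^m\Big(G(\bar x_k,u)+\tfrac1n\langle\bar x_k,\bar x_k-u\rangle\Big)+\tfrac12\|x_{m+1,1}-u\|^2\le\tfrac12\|u\|^2+\sum_{k=1}^m\big(\omega_k+\langle p_k-\bar x_k,\bar x_k-u\rangle\big).$$

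*Proof.* Since the projection is nonexpansive,
$$\|x_{k,s+1}-u\|^2\le\|x_{k,s}-u\|^2-\tfrac2K\langle h_{k,s},x_{k,s}-u\rangle+\tfrac1{K^2}\|h_{k,s}\|^2.\tag{10}$$
By (3), the inner product is at least the value at $x_{k,s}$ of the convex function $x\mapsto G(x,u)+\langle x/n+x-p_k,\,x-u\rangle$. Sum over $s$, apply Jensen's inequality, and sum over $k$. ∎

To handle the last term in this bound, define
$$d_k=\bar x_k-Mv_k,\qquad \tilde p_k=-\sum_{j<k}d_j,\qquad \varepsilon_k=p_k-\tilde p_k .$$
From $v_k=2\bar x_k-p_k$ we get
$$Pd_k=P\bar x_k,\qquad Md_k=M(p_k-\bar x_k).\tag{11}$$
In particular,
$$\|\tilde p_{n+1}\|^2=\|MF\|^2+n^2\|P\hat x\|^2.\tag{12}$$

**Proposition IV.2 (Dissipation absorbs the tracking error).** Let $K\ge4\tau$ and $0\le m\le n$. Then
$$\sum_{k=1}^{m+1}\|\varepsilon_k\|^2\le\frac1{16}\sum_{k=1}^m\|d_k\|^2.\tag{13}$$
Moreover, for all $u\in V$ and $y\in V^\perp$,
$$\sum_{k=1}^m\langle p_k-\bar x_k+y,\bar x_k-u\rangle\le\tfrac12\|u-y\|^2-\tfrac12\|\tilde p_{m+1}-u+y\|^2-\tfrac14\sum_{k=1}^m\|d_k\|^2.\tag{14}$$

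*Proof.* Let $s_k$ be the time of the update in (b) of phase $k$, and $t_k$ the time of (c). Extend $Q(t,s)$ to stacked vectors by letting it act as the identity on local parts.

The increment $v_j-v_{j-1}$ enters $a$ in phase $j$. It is then added to $b$ once in each of the phases $j,\dots,k$, and $a$ and $b$ are mixed by the same matrices. Therefore
$$\hat b_k=\sum_{j=1}^k(k-j+1)\,Q(t_k,s_j)(v_j-v_{j-1}).$$
Replacing each $Q$ by $M$ in this sum gives $\sum_{j\le k}Mv_j$. Thus $\varepsilon_1=0$ and
$$\varepsilon_{k+1}=\sum_{j=1}^k(k-j+1)\big(Q(t_k,s_j)-M\big)(v_j-v_{j-1}).$$
Since $t_k-s_j\ge4\tau(k-j+1)$, the operator in parentheses has norm at most $16^{-(k-j+1)}$.

Let $\mathsf e^2=\sum_{k\le m+1}\|\varepsilon_k\|^2$ and $\mathsf d^2=\sum_{k\le m}\|d_k\|^2$. Young's convolution inequality and $\sum_{l\ge1}l\,16^{-l}=\frac{16}{225}$ give
$$\mathsf e\le\tfrac{16}{225}\Big(\sum_{k=1}^m\|v_k-v_{k-1}\|^2\Big)^{1/2}.$$
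By (11), $v_k=(M-P)(p_k-2d_k)$, and $M-P$ is an isometry. With $\varepsilon_0=d_0=0$, it follows that
$$\|v_k-v_{k-1}\|=\|\varepsilon_k-\varepsilon_{k-1}+d_{k-1}-2d_k\|.$$
Hence $\mathsf e\le\frac{16}{225}(2\mathsf e+3\mathsf d)$, so $\mathsf e\le\frac{48}{193}\mathsf d\le\frac14\mathsf d$. This is (13).

Next, split the inner product into its components in $V$ and $V^\perp$ and use (11):
$$\begin{aligned}
\langle p_k-\bar x_k+y,\bar x_k-u\rangle&=\langle d_k,p_k-u+y\rangle-\|d_k\|^2\\
&=\tfrac12\|\tilde p_k-u+y\|^2-\tfrac12\|\tilde p_{k+1}-u+y\|^2-\tfrac12\|d_k\|^2+\langle d_k,\varepsilon_k\rangle .
\end{aligned}$$
Summing over $k$ and using $\sum_{k\le m}\langle d_k,\varepsilon_k\rangle\le\mathsf d\,\mathsf e\le\frac14\mathsf d^2$ proves (14). ∎

**Proposition IV.3 (Boundedness and accuracy of a run).** If $K\ge\max\{4\tau,\,100nL^2\}$, then for all $k\le n$ and $s\le K$,
$$\|x_{k,s}\|\le3\Omega,\qquad\|p_k\|\le4\Omega,\qquad\sum_{j=1}^n\omega_j\le\tfrac12,\qquad\|\tilde p_{n+1}\|\le3\Omega.\tag{15}$$
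Furthermore, $\operatorname{Gap}(M\hat x)\le21\,\Omega L/n$.

*Proof.* Combine Lemma IV.1 with (14) and the inequality $\langle x,x-u\rangle\ge-\frac14\|u\|^2$. For $u\in S_0$, $y\in V^\perp$ and $0\le m\le n$, this gives
$$\begin{aligned}
\sum_{k=1}^m\big(G(\bar x_k,u)+\langle y,\bar x_k\rangle\big)&+\tfrac12\|x_{m+1,1}-u\|^2+\tfrac12\|\tilde p_{m+1}-u+y\|^2+\tfrac14\sum_{k=1}^m\|d_k\|^2\\
&\le\tfrac54\|u\|^2+\tfrac12\|y\|^2+\sum_{k=1}^m\omega_k .
\end{aligned}\tag{16}$$
Take $(u,y)=(x^*,y^*)$ and $m=k-1$, and put $p^*=x^*-y^*$, so that $\|p^*\|\le\Omega$. The first sum is nonnegative by (4). Using $\frac12\|p_k-p^*\|^2\le\|\tilde p_k-p^*\|^2+\|\varepsilon_k\|^2$ and (13), we obtain
$$\|x_{k,1}-x^*\|^2+\tfrac12\|p_k-p^*\|^2\le\tfrac52R^2+Y^2+2\sum_{j<k}\omega_j .\tag{17}$$

Within phase $k$, (3) and (4) give, at $x=x_{k,s}$,
$$\begin{aligned}
\langle h_{k,s},x-x^*\rangle&\ge\langle(x-x^*)-(p_k-p^*),\,x-x^*\rangle+\tfrac1n\langle x,x-x^*\rangle\\
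&\ge-\tfrac14\|p_k-p^*\|^2-\tfrac14R^2 .
\end{aligned}$$
Insert this in (10) for the first $s-1$ steps of the phase and apply (17). The result is
$$\|x_{k,s}-x^*\|^2\le3R^2+Y^2+\Sigma,\tag{18}$$
where $\Sigma$ is the sum of $\|h_{j,s'}\|^2/K^2$ over all steps preceding $(k,s)$.

We now show by induction over the steps that $\|h_{k,s}\|\le10L$. If this holds at all earlier steps, then $\Sigma\le100nL^2/K\le1$. By (18), $\|x_{k,s}\|\le(1+\sqrt3)\Omega\le3\Omega$. By (17), $\|p_k\|\le(1+\sqrt5)\Omega\le4\Omega$. Hence $\|g(x_{k,s})\|\le H$ and $\|h_{k,s}\|\le H+10\Omega\le10L$. This completes the induction and proves the first three bounds in (15).

Inequality (16) at $(x^*,y^*)$ with $m=n$ now gives $\|\tilde p_{n+1}-p^*\|^2\le\frac52\Omega^2$, which implies the fourth bound.

Finally, (16) with $y=0$ and $m=n$ gives $nG(\hat x,u)\le20\Omega^2+\frac12$ whenever $u\in S_0$ and $\|u\|\le4\Omega$. By (12), $\|P\hat x\|\le3\Omega/n$. So replacing $\hat x$ by $M\hat x$ increases $G(\cdot,u)$ by at most $3H\Omega/n$. ∎

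### B. Properties of the certificate

The next result places no condition on $K$ or on the network.

**Proposition IV.4 (A small certificate implies a small gap).** Let $n\ge4$ and $\zeta\in S_0$. If $\mathcal C(\zeta)\le1$, then
$$\|\zeta\|\le3\Omega,\qquad\operatorname{Gap}(\zeta)\le33\,\Omega L/n.\tag{19}$$

*Proof.* For $u\in S_0$, Lemma IV.1 with $m=n$ and Jensen's inequality give
$$nG(\hat x,u)+\langle\hat x,\hat x-u\rangle\le\tfrac12\|u\|^2+E-\langle MF,u\rangle\le\tfrac32\|u\|^2+E+\tfrac14\|MF\|^2 .$$
Since $\langle\hat x,\hat x-u\rangle\ge\frac12\|\hat x\|^2-\frac12\|u\|^2$ and $\mathcal C(\zeta)\le1$,
$$nG(\hat x,u)+\tfrac12\|\hat x\|^2+\tfrac{n^2}4\|\hat x-\zeta\|^2\le2\|u\|^2+1.\tag{20}$$
By (4) and $\langle y^*,\zeta\rangle=0$,
$$nG(\hat x,x^*)\ge-nY\|\hat x-\zeta\|\ge-2Y^2-\tfrac{n^2}8\|\hat x-\zeta\|^2 .$$
So (20) at $u=x^*$ yields $\frac12\|\hat x\|^2+\frac{n^2}8\|\hat x-\zeta\|^2\le2\Omega^2$. Therefore $\|\hat x\|\le2\Omega$ and $\|\hat x-\zeta\|\le4\Omega/n$, whence $\|\zeta\|\le3\Omega$.

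For $\|u\|\le4\Omega$, (20) and Assumption II.2 now give
$$G(\zeta,u)\le G(\hat x,u)+H\|\hat x-\zeta\|\le\frac{32\Omega^2+1+4H\Omega}{n}\le\frac{33\,\Omega L}{n}.\qquad∎$$

We next identify levels that are sure to be accepted. Define
$$\nu(T)=\min\Big\{\frac{\sqrt T}{10L},\ \frac T{4\tau},\ \frac{T^2}{150\,\Omega^2\theta^2}\Big\}.$$

**Proposition IV.5 (Acceptance).** Suppose that all agents use the same $n$ in the epoch with parameter $T$, and that $n\le\nu(T)$. Then all of them adopt their candidates.

*Proof.* Since $4\le n\le\nu(T)$, we have $T\ge\theta$, and Proposition IV.3 applies with $K=T/n$. Let $\eta=3\theta^2/T^2$ and $\alpha=n\eta\Omega^2$, so that $\alpha\le1/50$.

Stage 3 produces a common shared part, so $\zeta\in S_0$. By (9), (15) and nonexpansiveness of the projection, $\|M\hat x-\zeta\|\le3\Omega\eta$. Hence
$$\tfrac{n^2}4\|\hat x-\zeta\|^2\le\tfrac{n^2}4\|P\hat x\|^2+\tfrac94\alpha^2.\tag{21}$$
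From (14) with $u=y=0$ and from (15), we have $E\le\frac12-\frac12\|\tilde p_{n+1}\|^2$. With (12) and (21), this gives
$$\mathcal C(\zeta)\le\tfrac12-\tfrac14\|MF\|^2+\tfrac94\alpha^2.\tag{22}$$

It remains to account for the averaging error in stage 4. By (15), $\|\bar x_k\|\le3\Omega$ and $\|p_k-\bar x_k\|\le7\Omega$. The Cauchy–Schwarz inequality, (12) and (21) then give
$$\frac1N\sum_i|c^i|\le\tfrac12+21n\Omega^2+\tfrac14\|\tilde p_{n+1}\|^2+\tfrac94\alpha^2\le24n\Omega^2,\qquad \frac1N\sum_i|F^i_{\rm sh}|\le7n\Omega .$$
Let $(\bar c,\bar f)$ be the exact mean of the inputs and $(c,f)$ the output of any agent. By (9), $c\le\bar c+24\alpha$ and $|f|\le|\bar f|+7\alpha$. Also $|\bar f|\le\|MF\|$. Using (8) and (22),
$$\Psi(c,f)\le\mathcal C(\zeta)+\tfrac14\|MF\|^2+24\alpha+\tfrac{49}2\alpha^2\le\tfrac12+24\alpha+27\alpha^2<1 .$$
All agents pass and their labels coincide, so stage 5 raises no alarm. ∎

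### C. Convergence of the self-tuning algorithm

**Theorem IV.6 (Convergence over unknown digraphs).** Let Assumption II.2 hold and let $\theta<\infty$. Let $\xi_t$ stack the estimates of Algorithm 1 after $t$ steps. For every $t\ge28\theta$, the estimates are feasible and in exact agreement, that is, $\xi_t\in S_0$. Moreover, $\|\xi_t\|\le3\Omega$ and
$$\frac{|\phi(\xi_t)-\phi(x^*)|}N\le\operatorname{Gap}(\xi_t)\le\frac{132\,\Omega L}{\nu(t/28)}\le C\,\Omega L\Big(\frac L{\sqrt t}+\frac\tau t+\frac{\Omega^2\theta^2}{t^2}\Big).\tag{23}$$

*Proof.* We proceed in three steps.

*(i) Whenever all records coincide, with level $n$, the stacked estimate lies in $S_0$ and satisfies (19).* For the default record this follows from (3), since $G(0,u)\le4H\Omega$ for $\|u\|\le4\Omega$.

Otherwise, all agents adopted the record in the epoch that it names. In that epoch they used the same $n$, held the same $\zeta^i_{\rm sh}$, and all passed stage 4. The mean of the inputs of that stage is a convex combination of its outputs. By (8) and convexity of $\Psi$, we get $\mathcal C(\zeta)\le1$, so Proposition IV.4 applies. This argument holds even if that epoch had $T<\theta$.

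*(ii) The common level keeps up with $\nu$.* Let $m_0$ be the first epoch with $2^{m_0}\ge\theta$. After its stage 1, all records coincide: either they already did, or every agent was reset. From then on, every unanimity test gives all agents the same verdict. The records thus stay equal, no further reset occurs, and the common level never decreases.

Let $\ell_m$ be the level at the end of epoch $m\ge m_0$. We claim that $\ell_m\ge\nu(2^m)/4$. For $m=m_0$, we have $2^{m_0}\le4\theta$ and so $\nu(2^{m_0})<1$. Let $m>m_0$. If $4\ell_{m-1}>\nu(2^m)$, the claim follows from $\ell_m\ge\ell_{m-1}$. Otherwise the agents try $n=4\ell_{m-1}$, because $\nu(T)\le T$. Proposition IV.5, the induction hypothesis and the inequality $\nu(2T)\le4\nu(T)$ then give
$$\ell_m=4\ell_{m-1}\ge\nu(2^{m-1})\ge\nu(2^m)/4 .$$

*(iii) Conclusion.* Epoch $m$ ends after $7(2^{m+1}-4)$ steps. As $t\ge28$, some epoch has ended by step $t$. The last such epoch $m$ satisfies $2^m>t/28\ge\theta$, so $m\ge m_0$. The estimates have not changed since it ended. Steps (i) and (ii), monotonicity of $\nu$, and (5) prove the statement. ∎

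The theorem holds in any units. If the scales of the problem are known, choosing the units accordingly gives the best dependence on them.

**Corollary IV.7 (Rate in natural units).** Suppose that $\|x^*\|\le\bar R$ and $H(7\bar R)\le\bar H$, with $\bar R,\bar H>0$. Apply Algorithm 1 to $x\mapsto\phi(\bar Rx)/(\bar H\bar R)$ and multiply its estimates by $\bar R$. For $t\ge28\theta$,
$$\sup_{u\in S_0,\ \|u\|\le4\bar R}G(\xi_t,u)\le C\bar H\bar R\Big(\frac1{\sqrt t}+\frac\tau t+\frac{\theta^2}{t^2}\Big).\tag{24}$$

*Proof.* In the rescaled problem take $R=1$. Then $Y\le1$, $\ 1\le\Omega\le\sqrt3$, and $H\le1$. Apply (23). ∎

**Remark IV.8 (Complexity).** At each step, an agent computes at most one subgradient block and one projection. It stores a fixed number of vectors, and it transmits a fixed number of scalars and vectors of the size of $(D^i,z^i)$.

Subgradient steps and communication rounds can also be counted separately, as in [6]. If $\tau$ is known, let $\mathrm{RUN}$ communicate only in (b), for $4\tau$ rounds per phase. The proof of Proposition IV.2 is unchanged, since it uses only $t_k-s_j\ge4\tau(k-j+1)$. In natural units, Proposition IV.3 then gives accuracy $\epsilon\le\bar H\bar R$ at $M\hat x$ with $O(\tau\bar H\bar R/\epsilon)$ rounds and $O(\bar H^2\bar R^2/\epsilon^2)$ subgradients. This extends the counts of [6], [7] to unbalanced digraphs with no logarithmic loss. •

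## V. Application to distributed constrained optimization

Let $f^i$ and the components of $q^i$ be real-valued convex functions on the whole space, and let $\mathcal W_i$ and $\mathcal D$ be closed convex sets. Consider
$$\min_{w^i\in\mathcal W_i,\ D\in\mathcal D}\ f(w,D):=\frac1N\sum_if^i(w^i,D)\quad\text{s.t.}\quad q(w,D):=\frac1N\sum_iq^i(w^i,D)\le0 .$$
Following [1], we write this in the form (2), with $\mathcal Z$ the nonnegative orthant and
$$\phi=\sum_i\big(f^i(w^i,D^i)+(z^i)^\top q^i(w^i,D^i)\big).$$
Real-valued convex functions are Lipschitz on bounded sets, so $H(\cdot)$ is finite. Every operation in Algorithm 1 is now local.

**Corollary V.1 (Cost error and constraint violation).** Suppose that the Lagrangian has a saddle point $(w^*,D^*,z^*)$, and let $f^*$ be the optimal value. Let $\epsilon_t$ be the right-hand side of (23). For $t\ge28\theta$, the primal estimates of Algorithm 1 satisfy
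$$-R\epsilon_t\le f(w_t,D_t)-f^*\le\epsilon_t,\qquad\big|[q(w_t,D_t)]_+\big|\le\epsilon_t .$$

*Proof.* Write $f$ and $q$ for the values at $(w_t,D_t)$. Let $u\in S_0$ have components $(w^*,D^*,z')$. Since $z_t\ge0$ and $q(w^*,D^*)\le0$,
$$G(\xi_t,u)\ge f-f^*+(z')^\top q .$$
Taking $z'=0$ gives $f-f^*\le\epsilon_t$. The saddle-point property gives $f-f^*+(z^*)^\top q\ge0$. If $[q]_+\ne0$, take $z'=z^*+[q]_+/|[q]_+|$. Then $\|u\|\le R+1\le4\Omega$, and we obtain $|[q]_+|\le\epsilon_t$. Finally, $f-f^*\ge-(z^*)^\top[q]_+\ge-R\epsilon_t$. ∎

The corresponding result in [1] needs compact primal sets and a ball containing the optimal dual set. That ball is computed there from a Slater point, and only when $D$ is absent. Corollary V.1 needs none of these.

## VI. Optimality of the rate

Minimization problems already give a matching lower bound. Let $\phi=\sum_if^i(D^i)$ with $\mathcal D$ a Euclidean space, and put $f=\frac1N\sum_if^i$. We allow any deterministic algorithm in which each agent, at each step, queries one value and subgradient of $f^i$ and sends arbitrary messages to its listeners. The algorithm may know all parameters. The hard functions are those of [18], [19], also used in [3], [6].

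**Proposition VI.1 (Lower bound).** Let $N$ be even, let $B,t\ge1$ be integers, and let $\bar H,\bar R>0$. There is a weight-balanced, $B$-jointly connected network with $\tau=\theta=B$ for which the following holds. In sufficiently high dimension, for every algorithm there are convex $\bar H$-Lipschitz functions $f^i$, with subgradient oracles, such that $f$ has a minimizer of norm at most $\bar R$ and the output $D_t$ of agent 1 after $t$ steps satisfies
$$f(D_t)-\min f\ge\frac{\bar H\bar R}{12}\Big(\frac1{\sqrt t}+\min\Big\{1,\frac\tau t\Big\}\Big).$$

*Proof.* Take $W_s=J$ when $B$ divides $s$, and $W_s=I$ otherwise. Then $\tau=\theta=B$. We build two instances from orthonormal vectors $e_j$, chosen as the algorithm runs.

In the first instance, every agent holds
$$\bar H\max\big\{e_1^\top D,\ \dots,\ e_{t+1}^\top D,\ -\bar R/\sqrt{t+1}\big\},$$
and the oracle breaks ties by the smallest index. Choose $e_j$ orthogonal to all queries made in steps $1,\dots,j$, and choose $e_{t+1}$ orthogonal to $D_t$ as well. The answers at step $j$ then depend only on $e_1,\dots,e_j$, so the construction is consistent. We have $f(D_t)\ge0$, while the minimum $-\bar H\bar R/\sqrt{t+1}$ is attained at a point of norm $\bar R$. The error is at least $\bar H\bar R/(2\sqrt t)$.

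In the second instance, let $m=\lfloor t/B\rfloor+2$ and
$$\psi_1(D)=|e_1^\top D-\bar R/\sqrt m|,\qquad\psi_j(D)=|(e_j-e_{j-1})^\top D|\quad(2\le j\le m).$$
Half of the agents hold $\frac{\bar H}{\sqrt m}\sum_{j\text{ odd}}\psi_j$, and the rest hold $\frac{\bar H}{\sqrt m}\sum_{j\text{ even}}\psi_j$. Both functions are $\bar H$-Lipschitz. The oracle uses the subgradient $0$ for any vanishing term.

The exchanges divide time into $m-1$ periods without communication, the last possibly empty. At the start of period $j$, the vectors $e_1,\dots,e_{j-1}$ are fixed. We then proceed as follows.

1. Run the agents that do not hold $\psi_j$, answering as if their queries were orthogonal to $e_j,\dots,e_m$. These answers involve only $e_1,\dots,e_{j-1}$.
2. Choose $e_j$ orthogonal to all queries made so far.
3. Run the other agents, answering as if their queries were orthogonal to $e_{j+1},\dots,e_m$. These answers involve only $e_1,\dots,e_j$.

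At the end, choose $e_m$ orthogonal to all queries and to $D_t$. All answers are then correct. The function $f$ vanishes at $\bar R\sum_je_j/\sqrt m$. Since $e_m^\top D_t=0$, the triangle inequality gives
$$f(D_t)\ge\frac{\bar H\bar R}{2m}\ge\frac{\bar H\bar R}6\min\{1,\tau/t\}.$$
The worse of the two instances proves the claim. ∎

Since $\tau\le\theta$, the bound (24) is $O(\bar H\bar R(1/\sqrt t+\theta/t))$. It is therefore optimal, up to an absolute constant, over networks with a given $\theta$, for every $t\ge28\theta$. For smaller $t$, no algorithm improves in order on the error $\bar H\bar R$ of the initial point. Over networks with a given $\tau$, the bound is optimal once $t\ge C\tau\log^2N$, because then $\theta^2/t^2\le\tau/t$ by Lemma II.1.

## VII. Conclusions and ideas for future work

Nonsmooth saddle-point problems with agreement constraints can be solved at the optimal rate over jointly connected digraphs, balanced or not, by agents that know no network constants and no bound on the solution.

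Some questions remain open. The dependence on the problem scales is optimal in Corollary IV.7, where they are known, and is only polynomial in Theorem IV.6. We do not know whether the term $\theta^2/t^2$ can be removed when $t=O(\tau\log^2N)$. The lower bound is a worst case over networks with a given mixing time, and particular networks admit faster methods [3]. Finally, we bound the agents' estimates but not the internal iterates of runs with unsuitable parameters.

## Appendix

*Proof of Lemma II.1.* Every $N\times N$ matrix $A$ satisfies $\max|A_{il}|\le\|A\|_{\rm op}\le N\max|A_{il}|$. The second inequality gives $\tau\le\theta$. The first gives the upper bound on $\theta$, because $N2^{-j(1+\lceil\log_2N\rceil)}\le2^{-j}$ for $j\ge1$.

Now assume joint connectivity. Any $NB$ consecutive steps contain $N-1$ full connectivity periods. Each period enlarges the set of agents reached from a given agent, until all are reached. Hence every product of $NB$ consecutive matrices has all entries at least $\beta=\tilde\delta^{NB}$. Such a product contracts the $\ell_1$ norm of zero-sum vectors by the factor $1-N\beta$. It also follows that $\pi^i_t\ge N\beta$ for $t>NB$.

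Let $\mathbf e_l$ be the $l$th coordinate vector. The vector $\mathbf e_l-\pi_s/N$ has zero sum and $\ell_1$ norm at most $2$. So for $t-s\ge NB$,
$$|NQ(t,s)_{il}-1|=\frac N{\pi^i_t}\Big|\big(W_{t-1}\cdots W_s(\mathbf e_l-\pi_s/N)\big)_i\Big|\le\frac2\beta(1-N\beta)^{\lfloor(t-s)/(NB)\rfloor}.$$
This decays geometrically, uniformly in $s$, so $\theta<\infty$.

In the doubly stochastic case we use [20, Lemma 5]. It states that, under the present hypotheses, the product over one connectivity period multiplies $|v-Jv|^2$ by at most $1-\tilde\delta/(2N^2)$, for every $v\in\mathbb R^N$. No doubly stochastic matrix increases $|v-Jv|$. Thus any $B(\lceil3N^2/\tilde\delta\rceil+1)\le5N^2B/\tilde\delta$ consecutive steps multiply $|v-Jv|$ by at most $e^{-3/4}<1/2$. Iterating gives the first condition in (1). ∎

*Proof of Lemma II.3.* Let $x\in S$ with $\|x\|\le R+1$. Then $Mx\in S_0$ and $\|Mx\|\le R+1$, so
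$$G(x,x^*)\ge G(Mx,x^*)-Y\|Px\|\ge-Y\|Px\|.$$
Thus $x^*$ is a local minimizer on $S$ of the convex function $G(\cdot,x^*)+Y\|P\,\cdot\|$, with value $0$. It is therefore a global minimizer.

The second summand is finite everywhere, and its subdifferential at $x^*$ is the ball of radius $Y$ in $V^\perp$. By the subdifferential sum rule [21, Theorem 23.8], this ball contains a vector $y^*$ such that $G(x,x^*)\ge-\langle y^*,x-x^*\rangle$ for all $x\in S$. Since $\langle y^*,x^*\rangle=0$, this is (4). ∎
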